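\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\hh}{\mathcal{H}}
\newcommand{\mix}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Offen and Sayag that the sum of the Klyachko models of $GL_n$ over a non-archimedean local field is multiplicity free. The proof is valid in every characteristic. The analysis of double cosets is replaced by an interchange of the two generators of a module over a commutative algebra.
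\end{abstract}

\title{A short proof of uniqueness and disjointness of Klyachko models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{intro}

This note gives a short proof that an irreducible representation of $GL_n$ over a non-archimedean local field has at most one Klyachko model, counted with multiplicity. The result is due to Offen and Sayag \cite{OS2}. We retain their reduction to a question on orbits and answer that question by a different method.

The statement requires a few definitions. Fix a non-archimedean local field $F$, of any characteristic, and a non-trivial character $\psi$ of $F$. Write $U_r$ for the group of upper unitriangular matrices in $GL_r(F)$, and $Sp_{2k}$ for the group of $h\in GL_{2k}(F)$ with ${}^thJ_{2k}h=J_{2k}$. Here
\[
J_{2k}=\begin{pmatrix}0&w_k\\-w_k&0\end{pmatrix}
\]
and $w_k$ is the anti-diagonal permutation matrix of size $k$. To a decomposition $n=r+2k$ one attaches the group
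\[
H_{r,2k}=\left\{\begin{pmatrix}u&*\\0&s\end{pmatrix}:u\in U_r,\ s\in Sp_{2k}\right\},
\]
its character $\psi_{r,2k}(h)=\psi(h_{1,2}+\dots+h_{r-1,r})$, and the Klyachko model
\[
\mix_{r,2k}=\Ind_{H_{r,2k}}^{GL_n(F)}(\psi_{r,2k}).
\]
All representations are smooth, and the induction is without any condition on the support.

\begin{theorem}\label{thm: main}
Every irreducible representation $\pi$ of $GL_n(F)$ satisfies
\[
\dim_\cc\Hom_{GL_n(F)}\Big(\pi,\bigoplus_{k=0}^{[n/2]}\mix_{n-2k,2k}\Big)\le1.
\]
\end{theorem}

The models were introduced over finite fields by Klyachko \cite{Kl}. In that setting the multiplicity is always one; see also \cite{IS,HZ}. Over local fields, multiplicity one for $k=0$ goes back to Gelfand and Kazhdan \cite{GK}, and for $r=0$ to Heumos and Rallis \cite{HR}. Archimedean disjointness is proved in \cite{AOS}. As observed in \cite{OS2}, Theorem \ref{thm: main} and the existence theorem of \cite{OS1} together give the following.

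\begin{corollary}
If $F$ has characteristic zero and $\pi$ is irreducible and unitary, then the dimension in Theorem \ref{thm: main} equals one.
\end{corollary}

The orbit statement behind Theorem \ref{thm: main} is proved in \cite{OS2} by induction on $n$. That proof runs through the Bruhat cells, divides the last cell according to an isotropy condition, and imports the Whittaker and symplectic cases from \cite{GK} and \cite{Kl,HR,GG}. None of these steps is needed here. If an orbit can support an equivariant distribution, then linear duality provides one matrix $T$ that represents the characters of both Klyachko groups. Together with the two alternating forms, $T$ makes $F^n\oplus F^n$ a module over a commutative algebra $F[d,t]$ in which every cyclic submodule is isotropic. The part on which $d$ is nilpotent has two generators, and interchanging them yields disjointness and the required symmetry at once. The remaining part is a sum of pieces to which the same interchange applies.

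Several ingredients are borrowed. Sections \ref{sec: dist} and \ref{sec: orbits} are the method of \cite{GK}, in the form used in \cite{OS2}. Symmetric matrices already play a part in the finite field theory \cite{Kl,HZ}. The affine space in which $T$ lies is familiar from the orbit method, and Gourevitch and Sayag \cite{GS} use it to obtain necessary conditions for archimedean Klyachko models. Lemma \ref{lem: cayley} uses the Cayley transform, with the device, standard for hermitian forms, of replacing $\frac12$ by an element whose sum with its adjoint is $1$. Lemma \ref{lem: exchange} is modelled on the fact that a matrix intertwining a cyclic matrix with its transpose is symmetric \cite{TZ}. Lemma \ref{lem: invertible} is a form of the classical splitting of a pair of alternating forms \cite{Sch,GG}. The only results used without proof, beyond linear algebra, are the general facts from \cite{BZ,GK} stated in \S\ref{sec: notation}.

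After the preliminaries of \S\ref{sec: notation}, we pass from representations to distributions in \S\ref{sec: dist} and from distributions to orbits in \S\ref{sec: orbits}. The matrix $T$ is found in \S\ref{sec: linear}, and \S\ref{sec: proof} completes the proof.

\section{Notation}\label{sec: notation}

Put $G=GL_n(F)$ and $M=M_n(F)$, and let $e_1,\dots,e_n$ be the standard basis of $F^n$. A matrix $B$ is \emph{alternating} if ${}^tvBv=0$ for all $v$. For $n=r+2k$ set
\[
A=\diag(0_r,J_{2k}),\qquad K=\ker A=\Span(e_1,\dots,e_r),\qquad \chi(X)=\sum_{i=1}^{r-1}X_{i,i+1}.
\]
Any condition on $X|_K$ includes the requirement $XK\subseteq K$. The group $H=H_{r,2k}$ is then
\begin{equation}\label{eq: H}
H=\{h\in M:{}^thAh=A,\ h|_K\in U_r\},
\end{equation}
and $\psi_{r,2k}=\psi\circ\chi$. We fix a second decomposition $n=r'+2k'$ and mark the objects attached to it with a prime. The group $\hh=H\times H'$ acts on $G$, and has a character $\theta$, by
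\[
(h,h')\cdot g=hg\,{}^th',\qquad \theta(h,h')=\psi(\chi(h)+\chi'(h')).
\]

If a group $L$ acts on $G$, it acts on $C_c^\infty(G)$ by $(l\cdot f)(g)=f(l^{-1}\cdot g)$. For a character $\Theta$ of $L$, a distribution $D$ on $G$ is \emph{$(L,\Theta)$-equivariant} if $D(l\cdot f)=\Theta(l)D(f)$ for all $l$ and $f$. We also write ${}^tf(g)=f({}^tg)$.

We use Schur's lemma, Frobenius reciprocity
\begin{equation}\label{eq: frob}
\Hom_G(\pi,\mix_{r,2k})=\Hom_H(\pi,\psi_{r,2k})
\end{equation}
\cite[\S2.28]{BZ}, and the following two standard facts.
\begin{itemize}
\item[(A)] If $\pi$ is an irreducible representation of $G$, then $g\mapsto\pi({}^tg^{-1})$ is isomorphic to the contragredient of $\pi$ (\cite{GK}, \cite[Theorem 7.3]{BZ}).
\item[(B)] Let $L$ be the group of $F$-points of a linear algebraic $F$-group, not necessarily connected, acting $F$-rationally on $GL_n$. Let $\Theta$ be a smooth unitary character of $L$ that is non-trivial on the stabilizer of every point of $G$. Then every $(L,\Theta)$-equivariant distribution on $G$ is zero.
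\end{itemize}
Fact (B) is \cite[Theorem 6.9]{BZ}. The action is constructible by \cite[\S6.15, Theorem A]{BZ}, and no single orbit carries a non-zero equivariant distribution by \cite[\S2.29]{BZ}, because modulus characters are positive.

\section{Reduction to equivariant distributions}\label{sec: dist}

Theorem \ref{thm: main} is a formal consequence of the next statement.

\begin{proposition}\label{prop: dist}
Let $D$ be an $(\hh,\theta)$-equivariant distribution on $G$. If $r\ne r'$ then $D=0$. If $r=r'$ then $D({}^tf)=D(f)$ for all $f\in C_c^\infty(G)$.
\end{proposition}

\subsection{Proposition \ref{prop: dist} implies Theorem \ref{thm: main}}\label{ss: dist to thm}
Let $\ell\in\Hom_H(\pi,\psi_{r,2k})$ and $\ell'\in\Hom_{H'}(\pi,\psi_{r',2k'})$ be non-zero. In view of \eqref{eq: frob}, we must show that $r=r'$ and $\ell'\in\cc\ell$.

By (A), the space $V_\pi$ of $\pi$ has a non-degenerate bilinear form with $(\pi(g)v,w)=(v,\pi({}^tg)w)$ such that every smooth functional on $V_\pi$ is $(\cdot,w)$ for a unique $w$. Define $a,a':C_c^\infty(G)\to V_\pi$ by
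\[
\ell(\pi(f)v)=(v,a(f)),\qquad \ell'(\pi(f)v)=(v,a'(f)).
\]
These maps are non-zero and intertwine the action of $G$ on $C_c^\infty(G)$ given by $x\mapsto x\,{}^tg$ with $\pi$. They are therefore onto. Since $\pi((h,h')\cdot f)=\pi(h)\pi(f)\pi({}^th')$, the non-zero distribution $D=\ell'\circ a$ is $(\hh,\theta)$-equivariant. Hence $r=r'$ and $D$ is invariant under transposition. Now
\[
D(f_1*{}^tf_2)=\ell'(\pi(f_2)a(f_1))=(a(f_1),a'(f_2)),
\]
and ${}^t(f_1*{}^tf_2)=f_2*{}^tf_1$. Thus $(a(f_1),a'(f_2))=(a(f_2),a'(f_1))$ for all $f_1,f_2$, which gives $\ker a\subseteq\ker a'$. By Schur's lemma $a'=ca$ for a scalar $c$, and so $\ell'=c\ell$. \qed

\section{Reduction to relevant orbits}\label{sec: orbits}

Call $g\in G$ \emph{relevant} if $\theta$ is trivial on the stabilizer of $g$ in $\hh$.

\begin{proposition}\label{prop: orbits}
If $g$ is relevant, then $r=r'$ and $Hg$ contains a symmetric matrix.
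\end{proposition}

\subsection{Proposition \ref{prop: orbits} implies Proposition \ref{prop: dist}}\label{ss: orbits to dist}
For $r\ne r'$ no element is relevant, and (B) gives $D=0$. For $r=r'$ let $\widetilde\hh=\hh\rtimes\{1,\epsilon\}$, where $\epsilon$ interchanges the two factors of $\hh$ and acts on $G$ by transposition. Extend $\theta$ to $\widetilde\hh$ by $\tilde\theta(\epsilon)=-1$. The orbit of a relevant element contains a point fixed by $\epsilon$, so its stabilizer contains a conjugate of $\epsilon$. Hence $\tilde\theta$ is non-trivial on every stabilizer. The distribution $f\mapsto D(f)-D({}^tf)$ is $(\widetilde\hh,\tilde\theta)$-equivariant, so it vanishes by (B). \qed

\section{The relevance condition made linear}\label{sec: linear}

From now on $g$ is a fixed relevant element. For $v,v'\in F^n$ and $X\in M$ put
\[
\sprod{v}{v'}={}^tv'g^{-1}v,\qquad X^*={}^t(g^{-1}Xg),
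\]
so that $\sprod{Xv}{v'}=\sprod{v}{X^*v'}$. The map $X\mapsto X^*$ is an anti-automorphism of $M$ that preserves characteristic polynomials. If $h\in H$ and $h^*\in H'$, then $(h,(h^*)^{-1})$ fixes $g$. Therefore
\begin{equation}\label{eq: relevant}
\psi(\chi(h)-\chi'(h^*))=1\quad\text{whenever }h\in H\text{ and }h^*\in H'.
\end{equation}
The aim of this section is to differentiate \eqref{eq: relevant} and then to dualize it.

\subsection{The trace form}
Let
\[
\fb=\{X\in M:{}^tXA+AX=0,\ X|_K\text{ is upper triangular}\},
\]
and let $\fh\subseteq\fb$ consist of those $X$ for which $X|_K$ is strictly upper triangular. Their orthogonal complements for the form $\tr(XY)$ are
\begin{equation}\label{eq: perp}
\fh^\perp=\left\{\begin{pmatrix}b&*\\0&S\end{pmatrix}:b\text{ is upper triangular},\ J_{2k}S\text{ is alternating}\right\}
\end{equation}
and the subspace $\fb^\perp$ on which $b$ is strictly upper triangular. Indeed, the lower right blocks of elements of $\fh$, or of $\fb$, are the $Y$ with $J_{2k}Y$ symmetric. In every characteristic these are spanned by the matrices $v\,{}^tvJ_{2k}$, and $\tr(Sv\,{}^tvJ_{2k})={}^tvJ_{2k}Sv$.

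Let $E,E'$ be subspaces of $M$ and let $C,C'\in M$. There exists $X\in C+E$ with $X^*\in C'+E'$ provided that
\begin{equation}\label{eq: duality}
\tr(CY)=\tr(C'Y^*)\quad\text{whenever }Y\in E^\perp\text{ and }Y^*\in(E')^\perp.
\end{equation}
This is because $*$ preserves the trace form, and $E_1+E_2=(E_1^\perp\cap E_2^\perp)^\perp$ for any two subspaces of $M$.

\subsection{A Cayley transform}
The first lemma has content only in characteristic two. Let
\[
\fz=\{Z\in M:{}^tZA+AZ=A,\ Z|_K\text{ is upper triangular}\}.
\]

\begin{lemma}\label{lem: half}
There exists $Z\in\fz$ with $Z^*\in\fz'$.
\end{lemma}

\begin{proof}
If $2\ne0$ in $F$, take $Z=\frac12I$. Suppose that $2=0$. We have $\fz=C+\fb$ with $C=\diag(0_{r+k},I_k)$, and likewise $\fz'=C'+\fb'$, so it suffices to check \eqref{eq: duality}. Let $Y\in\fb^\perp$ have lower right block $S$. The variable $\lambda$ occurs only on the anti-diagonal of the alternating matrix $\lambda J_{2k}+J_{2k}S$. The Pfaffian of this matrix is therefore $\lambda^k+c\lambda^{k-1}+\cdots$, where $c=\sum_{j>k}S_{j,j}=\tr(CY)$. Hence
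\[
\det(\lambda+Y)=\lambda^r\Pf(\lambda J_{2k}+J_{2k}S)^2=\lambda^n+\tr(CY)^2\lambda^{n-2}+\cdots.
\]
If also $Y^*\in(\fb')^\perp$, the same formula holds for $Y^*$ and $C'$. The two characteristic polynomials coincide and squaring is injective, so $\tr(CY)=\tr(C'Y^*)$.
\end{proof}

\begin{lemma}\label{lem: cayley}
If $X\in\fh$ and $X^*\in\fh'$, then $\chi(X)=\chi'(X^*)$.
\end{lemma}

\begin{proof}
Take $Z$ as in Lemma \ref{lem: half}. Assume first that $N=I-ZX$ is invertible, and put
\[
h=I+X(I-ZX)^{-1}=I+(I-XZ)^{-1}X.
\]
Since $hN=N+X$, we have
\[
{}^tN({}^thAh-A)N=({}^tXA+AX)+{}^tX(A-AZ-{}^tZA)X=0.
\]
On $K$ both $X$ and $ZX$ are strictly upper triangular, and $h=I+X+X(ZX)+X(ZX)^2+\cdots$ there. The terms after $X$ contribute nothing to the superdiagonal. Thus $h\in H$ and $\chi(h)=\chi(X)$. The second expression for $h$ gives $h^*=I+X^*(I-Z^*X^*)^{-1}$, so in the same way $h^*\in H'$ and $\chi'(h^*)=\chi'(X^*)$.

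For general $X$, this argument applies to $sX$ for all but finitely many $s\in F$. By \eqref{eq: relevant}, the character $s\mapsto\psi(s(\chi(X)-\chi'(X^*)))$ of the infinite group $F$ equals $1$ outside a finite set. It is therefore trivial, and the lemma follows.
\end{proof}

\subsection{The matrix $T$}

\begin{lemma}\label{lem: T}
There exists $T\in M$ such that $AT$ and $A'T^*$ are alternating, $TK\subseteq K$, $T^*K'\subseteq K'$, and
\begin{equation}\label{eq: cyclic}
\begin{aligned}
T^{i-1}e_1&\in e_i+\Span(e_1,\dots,e_{i-1})&&(1\le i\le r),\\
(T^*)^{i-1}e_1&\in e_i+\Span(e_1,\dots,e_{i-1})&&(1\le i\le r').
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be the matrix with $Ce_i=e_{i+1}$ for $i<r$ and $Ce_i=0$ otherwise, and define $C'$ likewise. Then $\tr(CY)=\chi(Y)$ and $\tr(C'Y)=\chi'(Y)$. So Lemma \ref{lem: cayley} is condition \eqref{eq: duality} for $E=\fh^\perp$ and $E'=(\fh')^\perp$. We obtain $T\in C+\fh^\perp$ with $T^*\in C'+(\fh')^\perp$, and all the assertions can be read off from \eqref{eq: perp}.
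\end{proof}

\section{Proof of Proposition \ref{prop: orbits} by exchanging generators}\label{sec: proof}

Fix $T$ as in Lemma \ref{lem: T}. Let $V$ and $V'$ be two copies of $F^n$, paired by $\sprod{\cdot}{\cdot}$, and regard $K\subseteq V$ and $K'\subseteq V'$. On $W=V\oplus V'$ define a symplectic form $\Omega$ and operators $d$ and $t$ by
\begin{align*}
\Omega(u+u',v+v')&=\sprod{u}{v'}-\sprod{v}{u'},\\
\Omega(d(u+u'),v+v')&={}^tuAv-{}^tu'A'v',\\
t(v+v')&=Tv+T^*v',
\end{align*}
for $u,v\in V$ and $u',v'\in V'$. The operator $t$ preserves the Lagrangians $V$ and $V'$. The operator $d$ maps each of them into the other, and $\ker d=K\oplus K'$.

\subsection{The exchange of two generators}

\begin{lemma}\label{lem: isotropic}
The algebra $F[d,t]$ is commutative, its elements are self-adjoint for $\Omega$, and $F[d,t]w$ is totally isotropic for every $w\in W$.
\end{lemma}

\begin{proof}
For $m\in\{1,d,t,dt\}$ we have $\Omega(mw,w)=0$ for all $w$. In the first three cases this follows from the definitions. For $dt$ it holds because $AT$ and $A'T^*$ are alternating. By polarization these four operators are self-adjoint, so $dt$ equals its adjoint $td$. This proves the first two claims. Every monomial in $d$ and $t$ has the form $c^2m$ with $c$ a monomial and $m$ as above, and $\Omega(c^2mw,w)=\Omega(mcw,cw)=0$. Hence $\Omega(aw,bw)=\Omega(abw,w)=0$ for all $a,b\in F[d,t]$.
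\end{proof}

Call a subspace $E\subseteq W$ a \emph{block} if it is $d$-stable, $\Omega$ is non-degenerate on it, and $E=(E\cap V)\oplus(E\cap V')$. The two summands are then in perfect duality. An \emph{exchange} of a block $E$ is a linear involution $\sigma$ of $E$ that commutes with $d$, interchanges $E\cap V$ with $E\cap V'$, and satisfies
\[
\Omega(\sigma w_1,\sigma w_2)=-\Omega(w_1,w_2).
\]
Exchanges of mutually orthogonal blocks add up to an exchange of their sum.

\begin{lemma}\label{lem: exchange}
Let $R$ be $F[d]$ or $F[d,t]$, and let $x\in V$ and $y\in V'$. If $\Omega$ is non-degenerate on $E=Rx+Ry$, then $E$ is a block and
\[
\sigma(ax+by)=bx+ay\qquad(a,b\in R)
\]
is a well defined $R$-linear exchange of $E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: isotropic},
\[
\Omega(a_1x+b_1y,\,a_2x+b_2y)=\Omega((a_1b_2-b_1a_2)x,\,y).
\]
The right side changes sign when each $a_i$ is interchanged with $b_i$. In particular, if $ax+by=0$ then $bx+ay$ is orthogonal to $E$ and hence zero. So $\sigma$ is a well defined $R$-linear involution that multiplies $\Omega$ by $-1$. Finally, $E$ is spanned by the vectors $cx$ and $cy$ with $c$ a monomial, and in each such pair one vector lies in $V$ and the other in $V'$.
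\end{proof}

Consider the Fitting decomposition
\[
W=W_0\oplus W_1,\qquad W_0=\ker d^{2n},\quad W_1=d^{2n}W.
\]
It is orthogonal because $d$ is self-adjoint. As $d^{2n}$ preserves $V$ and $V'$ and commutes with $t$, both summands are $t$-stable blocks.

\subsection{The nilpotent part}
Write $e$ and $e'$ for the vector $e_1$ in $V$ and in $V'$. By \eqref{eq: cyclic}, the vectors $t^ie$ with $0\le i<r$ form a basis of $K$, and the vectors $t^ie'$ with $0\le i<r'$ form a basis of $K'$.

\begin{lemma}\label{lem: nilpotent}
We have $r=r'$, and $W_0$ has an exchange $\sigma$ such that $\sigma(t^ie)=t^ie'$ for $0\le i<r$.
\end{lemma}

\begin{proof}
Since $K\oplus K'$ lies in the block $W_0$, we can choose $x\in W_0\cap V$ and $y\in W_0\cap V'$ with
\[
\sprod{t^ie}{y}=\delta_{i,r-1}\quad(0\le i<r),\qquad
\sprod{x}{t^ie'}=\delta_{i,r'-1}\quad(0\le i<r').
\]
If $u=p(t)e$ with $p\ne0$ of degree $j<r$, then $\sprod{t^{r-1-j}u}{y}$ is the leading coefficient of $p$. The same reasoning applies to $K'$. Thus
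\begin{equation}\label{eq: separate}
\begin{aligned}
&\text{the forms }u\mapsto\sprod{t^iu}{y},\ 0\le i<r,\text{ separate the points of }K,\\
&\text{the forms }u'\mapsto\sprod{x}{t^iu'},\ 0\le i<r',\text{ separate the points of }K'.
\end{aligned}
\end{equation}

Let $R=F[d,t]$. The orthogonal complement of $Rx+Ry$ in $W_0$ is $d$-stable, and by \eqref{eq: separate} it meets $\ker d=K\oplus K'$ only in $0$. As $d$ is nilpotent on $W_0$, this complement vanishes. So $W_0=Rx+Ry$, and Lemma \ref{lem: exchange} provides an $R$-linear exchange $\sigma$ of $W_0$ with $\sigma x=y$.

Since $\sigma$ commutes with $d$, it maps $K=V\cap\ker d$ onto $K'=V'\cap\ker d$. Hence $r=r'$. If $r>0$, then for $0\le i<r$,
\[
\sprod{x}{t^i\sigma e}=\Omega(x,\sigma t^ie)=-\Omega(y,t^ie)=\sprod{t^ie}{y}=\sprod{x}{t^ie'}.
\]
By \eqref{eq: separate} we get $\sigma e=e'$, and $\sigma$ commutes with $t$.
\end{proof}

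\subsection{The invertible part}

\begin{lemma}\label{lem: invertible}
Every block $E\subseteq W_1$ has an exchange.
\end{lemma}

\begin{proof}
We may assume that $E\ne0$. Decompose the $F[d^2]$-module $E\cap V$ as $P\oplus Q$ with $P=F[d^2]x$ cyclic and non-zero. The annihilator $P'$ of $Q$ in $E\cap V'$ is the dual module of $P$. It is therefore cyclic as well, say $P'=F[d^2]y$. The spaces
\[
F[d]x=P\oplus dP,\qquad F[d]y=P'\oplus dP'
\]
are totally isotropic by Lemma \ref{lem: isotropic}. They are also in perfect duality. Indeed, $\Omega(P,dP')=\Omega(dP,P')=0$, the pairing of $P$ with $P'$ is perfect, and so is the pairing $\Omega(dp,dp')=\Omega(d^2p,p')$ of $dP$ with $dP'$, because $d^2$ is bijective on $P$. By Lemma \ref{lem: exchange}, $F[d]x+F[d]y$ is a block with an exchange. Its orthogonal complement in $E$ is a smaller block, to which we apply the same argument.
\end{proof}

\subsection{Conclusion}
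By Lemmas \ref{lem: nilpotent} and \ref{lem: invertible}, $r=r'$ and $W$ has an exchange $\sigma$ with $\sigma(t^ie)=t^ie'$ for $0\le i<r$. In particular $A'=A$. Let $\phi\in G$ be the matrix of $\sigma:V\to V'$. For $u,v\in V$ we have
\[
{}^t(\phi u)A(\phi v)=-\Omega(d\sigma u,\sigma v)=\Omega(du,v)={}^tuAv.
\]
Moreover $\phi T^ie_1=(T^*)^ie_1$ for $0\le i<r$, so \eqref{eq: cyclic} shows that $\phi|_K\in U_r$. Thus $\phi\in H$ by \eqref{eq: H}. Finally,
\[
\sprod{u}{\phi v}=\Omega(u,\sigma v)=-\Omega(\sigma u,v)=\sprod{v}{\phi u}.
\]
This says that ${}^t\phi\,g^{-1}$ is symmetric. So is ${}^tg({}^t\phi\,g^{-1})g={}^t(\phi g)$, and $\phi g$ is the required symmetric element of $Hg$.

Proposition \ref{prop: orbits} is proved. By \S\ref{ss: orbits to dist} and \S\ref{ss: dist to thm}, so are Proposition \ref{prop: dist} and Theorem \ref{thm: main}. \qed

\begin{thebibliography}{AOS}

\bibitem[AOS]{AOS} A. Aizenbud, O. Offen and E. Sayag, \emph{Disjoint pairs for $GL_n(\mathbb R)$ and $GL_n(\mathbb C)$}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 9--11.

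\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no. 3, 1--68.

\bibitem[GK]{GK} I. M. Gelfand and D. A. Kazhdan, \emph{Representations of the group $GL(n,K)$ where $K$ is a local field}, Lie groups and their representations (Budapest, 1971), Halsted, New York, 1975, 95--118.

\bibitem[GG]{GG} D. Goldstein and R. M. Guralnick, \emph{Alternating forms and self-adjoint operators}, J. Algebra \textbf{308} (2007), 330--349.

\bibitem[GS]{GS} D. Gourevitch and E. Sayag, \emph{Annihilator varieties of distinguished modules of reductive Lie algebras}, with an appendix by I. Karshon, arXiv:2001.11746.

\bibitem[HR]{HR} M. J. Heumos and S. Rallis, \emph{Symplectic-Whittaker models for $Gl_n$}, Pacific J. Math. \textbf{146} (1990), 247--279.

\bibitem[HZ]{HZ} R. B. Howlett and C. Zworestine, \emph{On Klyachko's model for the representations of finite general linear groups}, Representations and quantizations (Shanghai, 1998), China High. Educ. Press, Beijing, 2000, 229--245.

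\bibitem[IS]{IS} N. F. J. Inglis and J. Saxl, \emph{An explicit model for the complex representations of the finite general linear groups}, Arch. Math. \textbf{57} (1991), 424--431.

\bibitem[Kl]{Kl} A. A. Klyachko, \emph{Models for the complex representations of the groups $GL(n,q)$}, Math. USSR Sb. \textbf{48} (1984), 365--379.

\bibitem[OS1]{OS1} O. Offen and E. Sayag, \emph{Global mixed periods and local Klyachko models for the general linear group}, Int. Math. Res. Not. IMRN (2008); arXiv:0710.3492.

\bibitem[OS2]{OS2} O. Offen and E. Sayag, \emph{Uniqueness and disjointness of Klyachko models}, J. Funct. Anal. \textbf{254} (2008), 2846--2865; arXiv:0711.2884.

\bibitem[Sch]{Sch} R. Scharlau, \emph{Paare alternierender Formen}, Math. Z. \textbf{147} (1976), 13--19.

\bibitem[TZ]{TZ} O. Taussky and H. Zassenhaus, \emph{On the similarity transformation between a matrix and its transpose}, Pacific J. Math. \textbf{9} (1959), 893--896.

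\end{thebibliography}

\end{document}
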